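\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SO}{{\rm SO}(3)}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rint}{\operatorname{rint}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Curved interfaces and crossing twins]{Rigidity and existence of curved interfaces between austenite and crossing twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In CuAlNi, austenite has been seen to meet two crossing systems of martensitic twins along a curved surface. We decide whether the nonlinear elasticity model allows this at zero energy. If the macroscopic deformation gradient of the martensite is continuous, it does not. For a cubic-to-orthorhombic transformation the interface is then planar outside three explicit families of lattice parameters, none of which contains CuAlNi. If the gradient is only measurable, every smooth surface satisfying the habit-plane equation pointwise occurs in CuAlNi, with the prescribed volume fractions on it. Both results extend to any austenite with two perpendicular two-fold axes. The construction rests on matching inner and outer bounds for the quasiconvex hull of the four wells near the crossing twins.
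\end{abstract}

\maketitle

\section{Introduction}

The crystallographic theory of martensite finds the planes along which austenite can meet finely twinned martensite without stress. In the nonlinear elasticity model of Ball and James \cite{bj87,bj92} the twins may be replaced by any zero-energy microstructure, which leads to the non-classical interfaces studied by Ball and Carstensen \cite{bc}. Seiner and Landa \cite{sl} produced such interfaces in single crystals of CuAlNi. Their martensite consists of four variants, arranged as a Type-II laminate crossed by a compound laminate. The volume fraction of the compound twins changes from place to place, and the interface is curved.

Ball, Koumatos and Seiner \cite{bks} treated constant volume fractions. With $M$ the average deformation gradient of the crossing twins, they solved the habit-plane equation
\begin{equation}\label{eq:habit}
RM=\one+f\otimes m,\qquad R\in\SO,\quad |m|=1.
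\end{equation}
Each compound fraction $\Lambda$ determines two admissible Type-II fractions $\lambda$, and the normal $m$ turns as $\Lambda$ changes. This suggests that the observed surface is obtained by solving \eqref{eq:habit} at each of its points. But the resulting data must be the boundary values of an actual deformation of the martensite, and whether they are was left open.

Ball and Koumatos \cite{bk} reported that direct attempts on this question had failed. They constructed other non-planar interfaces, with an unspecified microstructure, from a result of Dolzmann and Kirchheim \cite{dk}. Their construction needs a volume change much smaller than that of CuAlNi. Curved interfaces are also known under the cofactor conditions \cite{chen,dp}, which are special relations between the lattice parameters. Exactly stress-free crossing twins have been classified in the geometrically linear theory, without austenite \cite{ru,rs}.

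In this paper the question is answered, and the answer depends on regularity. Section~\ref{sec:model} describes the model and puts crossing twins in a triangular normal form. In Section~\ref{sec:rigid} we work in the $C^1$ class used in \cite{bk}. Theorem~\ref{thm:rigid} shows that in this class the interface is planar, apart from explicit exceptional lattice parameters. For cubic-to-orthorhombic transformations, Corollary~\ref{cor:ortho} gives a necessary and sufficient condition for a curved interface, and CuAlNi fails it. Thus continuously varying crossing twins cannot account for the observation at zero energy.

Section~\ref{sec:exist} shows that the obstruction disappears when continuity is given up. By Theorem~\ref{thm:exist}, every smooth surface on which \eqref{eq:habit} and a transversality condition hold is a zero-energy interface. The martensite can be taken to consist of crossing twins at almost every point, with the prescribed volume fractions as its trace. The same surface also occurs in an exact minimizer that uses only the four observed variants. No smallness of the strain or of the volume change is assumed. The main tool is Theorem~\ref{thm:hull}, which determines, up to constants, the shape of the quasiconvex hull of the four wells near the crossing twins.

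\section{Nonlinear elasticity model}\label{sec:model}

At the transformation temperature the free-energy density is non-negative. It vanishes on the austenite well $\SO$ and on the martensite wells $\SO Q^TUQ$, where $U=U^T>0$ is the transformation strain and $Q$ runs through the point group of the austenite. Put $\Delta=\det U$.

Let $K$ be a union of martensite wells. Its quasiconvex hull $K^{qc}$ is the compact set of barycentres of homogeneous gradient Young measures supported in $K$. For such a measure, every minor of the barycentre equals the mean of that minor. The hull contains $K^{lc}$, the smallest set that contains $K$ and every rank-one segment whose endpoints it contains. See \cite{mu} for these facts. We write $\rint$ for the interior relative to $\{\det F=\Delta\}$.

Suppose that a surface $\Gamma$ separates austenite in $\Omega^-$ from martensite in $\Omega^+$. Up to a rigid motion, the macroscopic deformation of a zero-energy state is a Lipschitz map $y$ with $y(x)=x$ on $\Omega^-\cup\Gamma$ and $Dy\in K^{qc}$ a.e.\ in $\Omega^+$. It is an exact minimizer if $Dy\in K$ a.e.\ in $\Omega^+$.

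We assume that the austenite has two perpendicular two-fold axes $e_1,e_3$, and use the orthonormal basis $e_1,e_2,e_3$. This is the usual setting for crossing twins \cite{bh}. By Gram--Schmidt factorization, $U\in\SO M(1,1)$, where
\begin{equation}\label{eq:M}
M(t,s)=\begin{pmatrix}a&tp&tsq\\0&b&sr\\0&0&c\end{pmatrix},\qquad a,b,c>0.
\end{equation}
Conjugation by the half-turn about $e_1$ changes the sign of $t$, and conjugation by the half-turn about $e_3$ changes the sign of $s$. From now on
\[
K=\bigcup_{t,s=\pm1}\SO M(t,s),\qquad \cS=\bigcup_{|t|,|s|\le1}\SO M(t,s).
\]
For Lipschitz functions $\phi,\psi$ of one variable, the map
\[
x\mapsto\big(ax_1+\phi(px_2+q\psi(x_3)),\ bx_2+r\psi(x_3),\ cx_3\big)
\]
has gradient $M(\phi',\psi')$. If $\phi',\psi'=\pm1$, this is the parallelogram pattern of \cite{bks}: Type-II twins with axis $e_1$ cross Type-I or compound twins with normal $e_3$. So $\cS$ is the set of macroscopic gradients of crossing twins, with $\lambda=(1-t)/2$ and $\Lambda=(1-s)/2$. Theorem~\ref{thm:hull} will show that a matrix in $\cS$ determines its Young measure on $K$.

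Throughout we assume that
\begin{equation}\label{eq:N}
pqr\neq0,\qquad k:=\frac{pr-bq}{bq}\neq0 .
\end{equation}
Equivalently, no component of $U^2e_1$ or $U^{-2}e_3$ is zero.

We call $(f,m)$ a \emph{compatible pair} if \eqref{eq:habit} holds with $M=M(t,s)$ for some real $t,s$. Write $F=RM$, $C=M^TM$ and $H=C-\one$. For a compatible pair,
\begin{equation}\label{eq:H}
f\cdot m=\Delta-1,\qquad F^{-T}=\one-\Delta^{-1}m\otimes f,\qquad H=m\otimes n+n\otimes m,
\end{equation}
where $n=f+\frac12|f|^2m$. Conversely, if $H$ has this form, then $M$ is isometric on $m^\perp$, and \eqref{eq:habit} holds for unique $R$ and $f$. The pair is \emph{transversal} if
\[
m\cdot M^{-1}e_i\neq0,\qquad i=1,2,3.
\]
This certainly holds if $|M^{-1}e_i|\ne1$ for each $i$. It is equivalent to $m\cdot Re_i\neq0$ for each $i$, because $F^{-T}m=m/\Delta$.

The tangent space of $\cS$ at $F$ is
\[
T_F=\{R(WM+\tau\,\partial_tM+\sigma\,\partial_sM):\ W^T=-W,\ \tau,\sigma\in\R\}.
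\]
Put $\widehat G=R^TGM^{-1}$. Then $\widehat G$ has zero diagonal for $G\in T_F$, whereas
\begin{equation}\label{eq:diag}
\widehat G_{ii}=(h\cdot Re_i)(m\cdot M^{-1}e_i)\qquad\text{for }G=h\otimes m .
\end{equation}

\section{Rigidity of continuously varying crossing twins}\label{sec:rigid}

The hypothesis for rigidity is
\begin{equation}\label{eq:R}
(a^2-1)(c^2-1)\big(q(b^2-1)-bpr\big)\ne0,\qquad (b,|k|)\neq(1,a).
\end{equation}
The first condition says that $|Ue_1|\ne1$, $|U^{-1}e_3|\neq1$ and $e_1\cdot\cof(U^2-\one)e_3\neq0$. The second removes a set of codimension two, and always holds in the cubic-to-orthorhombic case.

We need two lemmas. The first is the classical fact that $C^1$ solutions of eikonal equations have straight characteristics.

\begin{lemma}\label{lem:char}
Let $\Sigma\subset\R^n$ carry a continuous unit vector field $\nu$ with $(P-P')\cdot\nu(P)>0$ for all distinct $P,P'\in\Sigma$. Let $O$ be open, and let $u\in C^1(O)$ satisfy $\nabla u\in\Sigma$. Then $\nabla u$ is constant on every segment in $O$ that passes through a point $x$ in the direction $\nu(\nabla u(x))$.
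\end{lemma}

\begin{proof}
Peano's theorem gives a short curve through $x$ with $\dot z=\nu(\nabla u(z))$. Apply the mean value theorem to $u$ on the chord of this curve. For some $P'\in\Sigma$ we get $\int(\nabla u(z)-P')\cdot\dot z=0$. Hence $\nabla u(z)\equiv P'$ and the curve is straight. The claim follows by continuation along the segment.
\end{proof}

The second lemma contains the obstruction to curvature. Call a compatible pair \emph{regular} if the compatible pairs near it form an analytic arc $\theta\mapsto(f(\theta),m(\theta))$ along which
\begin{itemize}
\item[(a)] the pair is transversal;
\item[(b)] $\det(m,m',m'')\neq0$;
\item[(c)] $f'\otimes m'+h\otimes m\notin T_F$ for every $h\in\R^3$.
\end{itemize}

\begin{lemma}\label{lem:alg}
If \eqref{eq:R} holds, all but countably many compatible pairs are regular.
\end{lemma}

\begin{proof}
Put $X=tp$, $Y=sr$, $j=q/(pr)$ and
\[
A=a^2-1,\quad B=b^2-1,\quad Z=c^2-1,\quad E=j^2-(1-bj)^2 .
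\]
Note that $1-bj=kbj$. From $\det H=\Delta^2-|\cof M|^2+|M|^2-1$ we obtain
\begin{equation}\label{eq:g}
g:=\det H=X^2(EY^2-Z)+A(BZ-Y^2),\qquad BE-1=-(jB-b)^2 .
\end{equation}
By \eqref{eq:R}, $AZ\ne0$ and $BE\neq1$. So $EY^2-Z$ and $BZ-Y^2$ are coprime. Unless $B=E=0$, their quotient has a simple zero or pole and is not a square, so $g$ is irreducible over $\mathbb C$. If $B=E=0$, the curve $g=0$ is a pair of lines. In either case each irreducible component contains one of the two holomorphic germs
\[
X=\pm\Big(\frac{A(BZ-Y^2)}{Z-EY^2}\Big)^{1/2}\qquad\text{at }Y=0 .
\]
Therefore a rational function that does not vanish identically on either germ has finitely many zeros on the curve. We may thus test non-vanishing at $Y=0$, even if the germs are not real. With a prime for $d/dY$ along the curve, at $Y=0$ we have
\[
X^2=AB,\ X'=0\quad\text{if }B\neq0,\qquad\qquad X=0,\ X'^2=-A/Z\quad\text{if }B=0 .
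\]

Neither $\partial_Xg$ nor $(\cof H)_{22}$ vanishes identically on a germ; the latter equals $AZ$ at $Y=0$. Discard their zeros. Since $H_{11}=A\neq0$, this removes finitely many compatible pairs. At the remaining ones $H$ has rank two, and its factorization in \eqref{eq:H} is locally unique and analytic. These pairs therefore form countably many analytic arcs with parameter $\theta=Y$. It suffices to show that (a)--(c) fail only at isolated points of each arc.

(a) We have $1-|M^{-1}e_1|^2=A/a^2$ and $1-|M^{-1}e_2|^2=(a^2B-X^2)/(ab)^2$. At $Y=0$, $1-|M^{-1}e_3|^2=Z/c^2$. None of these functions vanishes identically on a germ.

(b) If $\det(m,m',m'')\equiv0$ on an arc, then by analyticity $m$ is orthogonal to a fixed real vector $u\neq0$. The polynomial
\[
|Mu|^2-|u|^2=(au_1+Xu_2+jXYu_3)^2+(bu_2+Yu_3)^2+c^2u_3^2-|u|^2
\]
then vanishes on the arc. If $g$ is irreducible, comparison of degrees shows that this polynomial is $\omega g$ for a constant $\omega$. The coefficients of $X^2$, $Y^2$ and $X^2Y$ give $u_2^2=-\omega Z$, $u_3^2=-\omega A$ and $u_2u_3=0$. Hence $u_2=u_3=0$. If $B=E=0$, then $X/Y$ is a non-zero constant on the arc, and the coefficients of $Y^4$ and $Y^2$ give the same conclusion. In both cases $Au_1^2=0$ follows, a contradiction.

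(c) We first show that $\det(m,f,f')$ has finitely many zeros. The vector $e=Z^{-1}(\cof H)e_2$ spans $\ker H=\{m,f\}^\perp$. Where the determinant vanishes, $f'\cdot e=0$, and so $f\cdot e'=0$. By \eqref{eq:H} this gives $F^{-T}e'=e'$, so that the rational function
\[
\Phi=e'\cdot(\one-C^{-1})e'
\]
vanishes. We evaluate $\Phi$ at $Y=0$, where $e=(-aX,A,0)$. The relation $He'=-C'e$ determines $e'$ modulo $e$, which is enough. If $B\neq0$, then $C'e=A(b-jB)e_3$ and $He_3=Ze_3$, whence
\[
\Phi=\frac{A^2(b-jB)^2}{Zc^2}\neq0 .
\]
If $B=0$, then $H=\diag(A,0,Z)$ and $C'e=A(aX',0,1)$, whence
\[
\Phi=A^2\Big(\frac{X'^2}{A}+\frac1{Zc^2}\Big)=-\frac{A^2}{c^2}\neq0 .
\]

Now consider a point at which (a) and (b) hold, $X\ne0$ and $\det(m,f,f')\neq0$. Put
\[
\xi=M^Te_1,\qquad \eta=(0,1,jY),\qquad \zeta=M^T(jX,1,0).
\]
For $G\in T_F$, the quadratic form $u\mapsto Fu\cdot Gu$ is a linear combination of
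\begin{equation}\label{eq:forms}
(\xi\cdot u)(\eta\cdot u)\qquad\text{and}\qquad(\zeta\cdot u)(e_3\cdot u).
\end{equation}
Restrict these forms to $m^\perp$, where $Fu=u$. The tangent $F'=f'\otimes m+f\otimes m'\in T_F$ gives the form $(f\cdot u)(m'\cdot u)$. If (c) fails, we also obtain $(f'\cdot u)(m'\cdot u)$. These two forms are independent, so on $m^\perp$ they have the same span as \eqref{eq:forms}. Hence both forms in \eqref{eq:forms} vanish at $u=m\wedge m'$.

Thus $u$ is orthogonal to one of $\xi,\eta$ and to one of $\zeta,e_3$. Three of the four choices make $u$ parallel to some $M^{-1}e_i$, which (a) excludes. So $u$ is parallel to
\[
u_*=\eta\wedge\zeta=\big((1-bj)Y,\ aj^2XY,\ -ajX\big),
\]
and $|Mu_*|=|u_*|$. But $Mu_*=a\big((1-bj)Y,\,-j(1-bj)XY,\,-cjX\big)$, and using $g=0$ we find
\[
|Mu_*|^2-|u_*|^2=Aj^2\big(a^2BZ+(k^2b^2-a^2)Y^2\big).
\]
By \eqref{eq:R} this vanishes for at most two values of $Y$.
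\end{proof}

\begin{theorem}\label{thm:rigid}
Assume \eqref{eq:R}. Let $\Gamma\subset\partial\Omega^+$ be a connected $C^1$ surface, near each point of which the open set $\Omega^+$ is one side of $\Gamma$. Let $y\in C^1(\Omega^+\cup\Gamma,\R^3)$ satisfy
\[
Dy\in\cS\ \text{ in }\Omega^+,\qquad y(x)=x\ \text{ on }\Gamma .
\]
Then $\Gamma$ lies in a plane.
\end{theorem}

\begin{proof}
Write $Dy=RM(t,s)$, where $R,t,s$ are continuous. On $\Gamma$ we have $Dy=\one+f\otimes m$, with $m$ the normal pointing into $\Omega^+$. Suppose that $m$ is not constant. Then it takes uncountably many values. By Lemma~\ref{lem:alg}, it cannot be locally constant on the open subset of $\Gamma$ where $(f,m)$ is regular. So we may work near a point of this subset in no neighbourhood of which the continuous function $\theta$ is constant.

\emph{Step 1: a point of non-zero curvature.} Write $\Gamma$ locally as a graph. By (b), the gradient of the graph function lies on a short plane arc of non-vanishing curvature, parametrized by $\theta$. By Lemma~\ref{lem:char}, $\theta$ is constant on segments of a fixed length, whose direction turns at a non-zero rate with $\theta$. Segments with different values of $\theta$ cannot meet. Hence the angle between two of them is at most a constant times the distance between their centres, and $\theta$ is locally Lipschitz.

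By Rademacher's theorem there is a point where $\theta$ is differentiable with non-zero gradient. Take it as the origin, and mark values there by a subscript $0$. The differential $m_0'\otimes\nabla\theta$ of the normal is symmetric. Therefore, for some $\kappa\neq0$,
\begin{equation}\label{eq:parabola}
m_0\cdot x=-\kappa\,(m_0'\cdot x)^2+o(|x|^2),\qquad x\in\Gamma .
\end{equation}

\emph{Step 2: $R(x)=R_0+O(|x|)$ in $\Omega^+$.} Near $0$, $y$ is a $C^1$ diffeomorphism that fixes $\Gamma$ and preserves its side. Let $\chi$ be its inverse, and regard $r_i=Re_i$ as functions of the deformed position $z$. From $D\chi=M^{-1}R^T$,
\[
c\nabla\chi_3=r_3,\qquad b\nabla\chi_2=r_2-(sr/c)\,r_3 .
\]
Each $r_i$ is transversal to $\Gamma$ near $0$ by (a), and is Lipschitz on $\Gamma$ by Step 1.

Apply Lemma~\ref{lem:char} to $c\chi_3$, with $\Sigma$ the unit sphere. Every $z$ near $0$ in the deformed martensite has the form $z=\pi+\rho\,r_3(\pi)$, with $\pi\in\Gamma$, $\rho$ small and $r_3(z)=r_3(\pi)$. By transversality, $(\pi,\rho)\mapsto\pi+\rho\,r_3(\pi)$ is bi-Lipschitz for small $\pi$ and $\rho$. Thus $r_3$ is Lipschitz up to $\Gamma$.

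An integral curve of the continuous field $r_2$, or of $-r_2$, leads from $z$ to $\Gamma$ and has length $O(|z|)$. It lies in a level surface of $\chi_3$. The function $b\chi_2$ changes at unit rate along it, and at no more than unit rate along any curve in that surface. So its subarcs are shortest paths in the surface.

Consider a short interior subarc of length $\ell$, with chord of length $\ell'$. Since $r_3$ is Lipschitz, the nearby surface is a graph of slope $O(\ell)$ over a tangent plane. Lifting a straight segment to this graph gives $\ell\le\ell'(1+O(\ell^2))$. Averaging over the subarc,
\[
\fint\Big|r_2-\fint r_2\Big|^2=1-(\ell'/\ell)^2=O(\ell^2),
\]
with a constant that depends only on the Lipschitz constant of $r_3$. Summing over dyadic subarcs, as in Campanato's criterion, shows that $r_2$ is uniformly Lipschitz along the curve. Hence $r_2(z)=r_2(0)+O(|z|)$. The same follows for $r_1=r_2\wedge r_3$.

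\emph{Step 3: second-order blow-up.} On $\Omega^+/\varepsilon$ define
\[
u^\varepsilon(x)=\varepsilon^{-2}R_0^T\big(y(\varepsilon x)-\varepsilon F_0x\big),\qquad
\tau^\varepsilon=\frac{t(\varepsilon x)-t_0}{\varepsilon},\qquad \sigma^\varepsilon=\frac{s(\varepsilon x)-s_0}{\varepsilon}.
\]
The estimates below are uniform on bounded sets. By continuity, $\varepsilon Du^\varepsilon$, $\varepsilon\tau^\varepsilon$ and $\varepsilon\sigma^\varepsilon$ tend to zero. By Step 2, $R_0^TR(\varepsilon x)=\one+\varepsilon W^\varepsilon+O(\varepsilon^2)$, with $W^\varepsilon$ skew and bounded. Thus
\begin{equation}\label{eq:blow}
Du^\varepsilon=W^\varepsilon M_0+\tau^\varepsilon\partial_tM_0+\sigma^\varepsilon\partial_sM_0+\varepsilon q\,\tau^\varepsilon\sigma^\varepsilon e_1\otimes e_3+o(1).
\end{equation}
We have no bound on $\tau^\varepsilon$ or $\sigma^\varepsilon$, but they do not enter $\partial_1u^\varepsilon$ or $\partial_2u_2^\varepsilon$, which are therefore bounded. By \eqref{eq:parabola},
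\begin{equation}\label{eq:bv}
u^\varepsilon(x)=\kappa\,(m_0'\cdot x)^2R_0^Tf_0+o(1)\qquad\text{on }\Gamma/\varepsilon .
\end{equation}
Since $m_0\cdot e_1\ne0$, integration along $e_1$ shows that $u^\varepsilon$ is bounded. A subsequence converges weakly$\ast$ in $L^\infty_{\rm loc}$ on the half-space $\{m_0\cdot x>0\}$ to some $u$. By the bound on $\partial_1u^\varepsilon$, the limit attains the boundary values in \eqref{eq:bv}.

The quadratic term in \eqref{eq:blow} is a Jacobian to leading order. Indeed $p\tau^\varepsilon=\partial_2u_1^\varepsilon+O(1)$ and $r\sigma^\varepsilon=\partial_3u_2^\varepsilon+O(1)$, while $\varepsilon\,\partial_3u_1^\varepsilon\,\partial_2u_2^\varepsilon\to0$. So
\[
\varepsilon pr\,\tau^\varepsilon\sigma^\varepsilon=\partial_2\big(u_1^\varepsilon\,\varepsilon\partial_3u_2^\varepsilon\big)-\partial_3\big(u_1^\varepsilon\,\varepsilon\partial_2u_2^\varepsilon\big)+o(1)\longrightarrow0
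\]
in distributions. Consequently the distribution $R_0Du$ takes values in $T_{F_0}$.

\emph{Step 4: the limit does not exist.} Drop the subscript $0$. The diagonal of $Du\,M^{-1}$ vanishes, so $u_i$ is constant in the direction $M^{-1}e_i$. This direction is transversal to the boundary plane. Hence $u_i=\kappa(R^Tf)_i\,(m'\cdot x-l_i\,m\cdot x)^2$ for some constants $l_i$. For suitable vectors $h_1,h_2$ we therefore have
\[
\kappa^{-1}Ru=(m'\cdot x)^2f+2(m'\cdot x)(m\cdot x)\,h_1+(m\cdot x)^2h_2 .
\]
As the gradient of this map lies in $T_F$,
\[
f\otimes m'+h_1\otimes m\in T_F,\qquad h_1\otimes m'+h_2\otimes m\in T_F .
\]
Subtracting $F'\in T_F$ from the first matrix gives $(h_1-f')\otimes m\in T_F$. So $h_1=f'$ by \eqref{eq:diag}. The second inclusion now contradicts (c).
\end{proof}

For cubic-to-orthorhombic transformations the exceptional cases can be decided as well. In cubic axes the transformation strain and the crossing twins of \cite{bks} are given by
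\begin{equation}\label{eq:ortho}
U=\begin{pmatrix}\beta&0&0\\0&\frac{\alpha+\gamma}2&\frac{\alpha-\gamma}2\\[2pt]0&\frac{\alpha-\gamma}2&\frac{\alpha+\gamma}2\end{pmatrix},\qquad
e_1=\frac{(1,1,0)}{\sqrt2},\quad e_2=\frac{(-1,1,0)}{\sqrt2},\quad e_3=(0,0,1).
\end{equation}
Assumption \eqref{eq:N} becomes $\alpha\neq\gamma$ and $\alpha^2+\gamma^2\ne2\beta^2$. Write $\hat\alpha=\alpha^{-2}-1$, and define $\hat\beta,\hat\gamma$ in the same way.

\begin{corollary}\label{cor:ortho}
For \eqref{eq:ortho} under \eqref{eq:N}, there exist $\Gamma$ and $y$ as in Theorem~\ref{thm:rigid} with $\Gamma$ non-planar if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\beta=1$ and $(\alpha-1)(\gamma-1)<0$;
\item[(ii)] $\alpha^{-2}+\gamma^{-2}=2$ and $\beta<1$;
\item[(iii)] $\alpha^2+\gamma^2+2\beta^2=4$ and $\hat\beta(\hat\alpha+\hat\gamma)+2\hat\alpha\hat\gamma<0$.
\end{itemize}
\end{corollary}

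\begin{proof}
Put $\mu_\pm=(\alpha^2\pm\gamma^2)/2$. Comparing $U^2$ with $M(1,1)^TM(1,1)$ gives
\begin{equation}\label{eq:param}
a^2=b^2+p^2=\frac{\mu_++\beta^2}2,\quad ap=\frac{\mu_+-\beta^2}2,\quad aq=pq+br=\frac{\mu_-}{\sqrt2},\quad c^2=\frac{\alpha^2\gamma^2}{\mu_+}.
\end{equation}
It follows that $k=-a/(a+p)$. So $(b,|k|)=(1,a)$ would give $a+p=a-p=1$, which is impossible. Also $a(qB-bpr)=(\beta^2-1)\mu_-/\sqrt2$. Thus \eqref{eq:R} fails exactly when $\beta=1$, $c=1$ or $a=1$. These are the equalities in (i), (ii) and (iii). From principal $2\times2$ minors of $U^2-\one$ and $U^{-2}-\one$ we find
\[
AB-p^2=(\beta^2-1)(\mu_+-1),\qquad BZ-r^2=\tfrac14b^2c^2\big(\hat\beta(\hat\alpha+\hat\gamma)+2\hat\alpha\hat\gamma\big).
\]
Note also that $c=1$ implies $\mu_+=\alpha^2\gamma^2<\mu_+^2$, and so $\mu_+>1$.

\emph{Necessity.} Since $a\ne b$, the matrix $H$ is never zero. A curved interface therefore requires infinitely many compatible $(t,s)\in[-1,1]^2$. Each satisfies $g=0$, and also $|M|^2\geq2+\Delta^2$ because $|f|\ge|\Delta-1|$. If (i)--(iii) fail, Theorem~\ref{thm:rigid} leaves three cases.

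If $\beta=1$ and $(\alpha-1)(\gamma-1)\geq0$, then $|M|^2\le|U|^2\le2+\Delta^2$. This forces $t^2=s^2=1$.

If $\beta\neq1$, $a=1$ and $r^2\le BZ$, then $g=X^2(EY^2-Z)$ and $BE<1$. The equation $EY^2=Z$ would give $BZ<Y^2\le r^2$. So $X=0$, and $|M|^2-2-\Delta^2=Y^2-BZ$ forces $s^2=1$.

If $\beta>1$ and $c=1$, then $p^2<AB$ and $g=Y^2(EX^2-A)$. In the same way $Y=0$, and $|M|^2-2-\Delta^2=X^2-AB<0$.

In each case only finitely many $(t,s)$ are compatible.

\emph{Sufficiency.} In each of (i)--(iii) there is a segment in $[-1,1]^2$ along which, in a fixed orthonormal basis, $C$ is block diagonal with blocks $1$ and $N^TN$, where
\[
N=\begin{pmatrix}a_*&x_*\\0&b_*\end{pmatrix},\qquad a_*\ne1,\qquad\det(N^TN-\one)<0,
\]
and $x_*$ runs through an open interval. For (i) take $t=1$, $s$ near $1$ and $(a_*,b_*,x_*)=(\sqrt{\mu_+},c,s\mu_-/\sqrt{\mu_+})$. For (iii) take $t=0$, $s$ near $1$ and $(b,c,sr)$. For (ii) take $s=0$, $t$ near $1$ and $(a,b,tp)$; here we may assume $a\neq1$, since otherwise (iii) holds.

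Choose $x_*$ with $x_*^2\neq a_*^2(b_*^2-1)$. Then $N$ is isometric on a line, and $|N^{-1}e_i|\neq1$ for both coordinate vectors of the plane. As in \eqref{eq:diag}, that line is non-characteristic for the planar system $|\partial_1y|=a_*$, $\det Dy=a_*b_*$. Near any analytic curve tangent to the line, the system can therefore be solved for the normal derivative. The Cauchy--Kovalevskaya theorem gives a local solution with $y(x)=x$ on the curve and $Dy$ near ${\rm SO}(2)N$. Extend it by the identity in the third coordinate.
\end{proof}

\section{Construction of curved interfaces}\label{sec:exist}

We begin by describing $K^{qc}$ near $\cS$. Every matrix of determinant $\Delta$ is uniquely of the form
\begin{equation}\label{eq:coord}
F=R\,\diag\big(e^{-d_1},e^{d_1-d_2},e^{d_2}\big)\begin{pmatrix}a&tp&(ts+w)q\\0&b&sr\\0&0&c\end{pmatrix},\qquad R\in\SO .
\end{equation}
The coordinates $t,s,w$ and $d=(d_1,d_2)$ depend smoothly on $F$, and
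\[
|Fe_1|=ae^{-d_1},\qquad |(\cof F)e_3|=abe^{-d_2}.
\]

\noindent\textbf{Notation.}
\begin{itemize}
\item $[t,s,w;d]$ is the well of all matrices \eqref{eq:coord} with these coordinates, and $|d|=|d_1|+|d_2|$.
\item A \emph{box} is a closed rectangle in the $(t,s)$-plane, with sides parallel to the axes and the origin in its interior.
\item For a box $\Pi$, $K(\Pi,d)$ is the union of the wells $[t,s,0;d]$ over its four vertices. Thus $K=K([-1,1]^2,0)$.
\end{itemize}

\begin{lemma}\label{lem:lam}
Let $\Pi_0$ be a compact subset of the interior of a box $\Pi$. There is $\varepsilon\in(0,1)$ such that $[t,s,w;d]\subset K(\Pi,d')^{lc}$ whenever
\[
(t,s)\in\Pi_0,\qquad d'\in[0,1]^2,\qquad d-d'\in[0,\varepsilon]^2,\qquad w^2\le\varepsilon|d-d'| .
\]
\end{lemma}

\begin{proof}
Let $L_d$ be the set of $(t,s,w)$ with $[t,s,w;d]\subset K(\Pi,d')^{lc}$. Take $R=\one$ in \eqref{eq:coord}. For fixed $s$, the matrix is affine in $(t,w)$ and only its first row varies. For fixed $t$, it is affine in $(s,w)$ and only its last column varies. Hence
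\begin{equation}\label{eq:convex}
L_d\text{ is convex in }(t,w)\text{ for fixed }s,\text{ and convex in }(s,w)\text{ for fixed }t .
\end{equation}
In particular, if $L_d$ contains a point above each vertex of a box, it contains the graph of their bi-affine interpolant over that box. So $\Pi\times\{0\}\subset L_{d'}$.

\emph{Step 1: two splittings.} Let $\delta\ge0$, $\vartheta=(e^{2\delta}-1)^{1/2}$ and $\omega\in\R$. Denote the rows of $F$ by $F_1,F_2,F_3$.

The matrices $(\one\pm(\omega e_1+\vartheta e_3)\otimes e_2)F$ are rank-one connected and have midpoint $F$. After rotations about $e_1$ their rows are
\[
F_1\pm\omega F_2,\qquad e^\delta F_2\pm\vartheta e^{-\delta}F_3,\qquad e^{-\delta}F_3 .
\]
This splitting lowers $d_2$ by $\delta$. Likewise, after rotations about $e_3$, the matrices $(\one\pm e_2\otimes(\vartheta e_1+\omega e_3))F$ have rows
\[
e^\delta F_1\pm\vartheta e^{-\delta}(F_2\pm\omega F_3),\qquad e^{-\delta}(F_2\pm\omega F_3),\qquad F_3 .
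\]
This splitting lowers $d_1$ by $\delta$.

All these matrices are triangular, so their coordinates can be read off. Since $pr/(bq)=1+k$, the splitting that lowers $d_i$ replaces $(t,s,w)$ by
\begin{equation}\label{eq:split}
\big(t\pm\tau,\ s\pm\sigma,\ w-k_i\tau\sigma\pm(k\tau s-t\sigma)\big),\qquad k_1=-k,\quad k_2=1 .
\end{equation}
For $i=2$, $\sigma=\vartheta(c/r)e^{2(d_2-\delta)-d_1}$, and $\tau$ can be chosen freely through $\omega$. For $i=1$, $\tau=\vartheta(b/p)e^{2(d_1-\delta)-d_2}$, and $\sigma$ is free. In both cases the prescribed increment has size comparable to $\sqrt\delta$.

Let $\tilde d$ be $d$ with $d_i$ lowered by $\delta$. Suppose that $L_{\tilde d}$ contains the graph of a bi-affine function $\varphi$ over a box containing the two points $(t\pm\tau,s\pm\sigma)$. By \eqref{eq:split}, $(t,s,w)\in L_d$ provided that
\begin{equation}\label{eq:lift}
(ks-\varphi_t)\tau=(t+\varphi_s)\sigma,\qquad w=\varphi+(k_i+\varphi_{ts})\tau\sigma,
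\end{equation}
where $\varphi$ and its derivatives are evaluated at $(t,s)$.

\emph{Step 2: a graph in $L_d$.} We may assume that $\Pi_0$ is a box and that $\delta:=\max_i(d_i-d_i')$ is positive and small. Fix boxes $\Pi_0\Subset\Pi_1\Subset\Pi_2\Subset\Pi$. We pass from $d'$ to $d$ one coordinate at a time, making the smaller change first. Let $\tilde d$ be the intermediate value.

Use \eqref{eq:lift} with $\varphi=0$ at the vertices of $\Pi_2$. There $ts\neq0$, so the first equation determines the free increment, which is $O(\sqrt\delta)$. Then $w=O(\delta)$. Hence $L_{\tilde d}$ contains the graph over $\Pi_2$ of a bi-affine $\varphi$ with coefficients $O(\delta)$. Repeat the argument with this $\varphi$ at the vertices of $\Pi_1$. It follows that $L_d$ contains a graph of height $O(\delta)$ over $\Pi_1$.

\emph{Step 3: thickness of order $\sqrt\delta$.} Apply \eqref{eq:lift} to the same $\varphi$ again, this time near the origin. Give the free increment the values $\pm\rho$, where $\rho>0$ is small and depends only on the boxes.

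If $i=2$, put $t=0$ and solve the first equation for $s$. It reads $(k-\varphi_{ts})s=\varphi_t(0)+\varphi_s(0)\sigma/\tau$, so $s=O(\delta)$. If $i=1$, put $s=0$ and solve for $t$; similarly $t=O(\delta)$. In either case $|\tau\sigma|$ is comparable to $\sqrt\delta$, and both signs of $\tau\sigma$ occur. As $k_i\ne0$, the set $L_d$ contains points above $\Pi_0$ with $w\geq c_1\sqrt\delta$ and with $w\le-c_1\sqrt\delta$, where $c_1>0$ does not depend on $d,d'$.

Let $(t,s)\in\Pi_0$. Using \eqref{eq:convex}, move each of these two points first to the given $t$ and then to the given $s$, by interpolating with the graph of Step 2 over $\partial\Pi_1$. The weight of the moving point is bounded below each time. So above $(t,s)$ there are points of $L_d$ with $\pm w\geq c_2\sqrt\delta-O(\delta)$, where $c_2>0$. The segment between them lies in $L_d$, which proves the lemma.
\end{proof}

The square root in this lemma has the correct order. The outer bound below uses the minors relations in the manner of \cite{bj92}.

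\begin{theorem}\label{thm:hull}
\textup{(i)} There is a constant $c_0$ such that every $F\in K^{qc}$ satisfies
\[
\det F=\Delta,\qquad d_1\ge0,\qquad d_2\geq0,\qquad w^2\le c_0(d_1+d_2).
\]
\textup{(ii)} For each $\rho<1$ there is $\varepsilon>0$ such that $K^{lc}$ contains every $F$ with
\[
\det F=\Delta,\qquad |t|,|s|\le\rho,\qquad 0\le d_1,d_2\le\varepsilon,\qquad w^2\le\varepsilon(d_1+d_2).
\]
\textup{(iii)} $\cS=K^{qc}\cap\{d=0\}$. The only homogeneous gradient Young measure on $K$ with barycentre $RM(t,s)$ gives mass $\frac14(1+\tau t)(1+\sigma s)$ to $RM(\tau,\sigma)$, for $\tau,\sigma=\pm1$.
\end{theorem}

\begin{proof}
Part (ii) is a case of Lemma~\ref{lem:lam}. Let $F\in K^{qc}$. Then $\det F=\Delta$, and we may take $R=\one$ in \eqref{eq:coord}. Write the elements of $K$ as $QM(\tau,\sigma)$, and let $\langle\cdot\rangle$ be the mean for a homogeneous gradient Young measure on $K$ with barycentre $F$. The minors relations for $Fe_1$ and $(\cof F)e_3$ give
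\[
\langle Qe_1\rangle=e^{-d_1}e_1,\qquad\langle Qe_3\rangle=e^{-d_2}e_3 .
\]
Hence $d_1,d_2\geq0$ and $\langle|Qe_1-e_1|^2+|Qe_3-e_3|^2\rangle\le2|d|$. So $\langle|Q-\one|\rangle=O(|d|^{1/2})$.

Up to errors $O(|d|^{1/2})$, the entries of $F$ now give $t=\langle\tau\rangle$, $s=\langle\sigma\rangle$ and $ts+w=\langle\tau\sigma\rangle$. To the same accuracy, the minor in rows $1,2$ and columns $2,3$ gives
\[
pr\,ts-bq(ts+w)=(pr-bq)\langle\tau\sigma\rangle .
\]
Therefore $prw=O(|d|^{1/2})$, which proves (i).

If $d=0$, then $Q=\one$ almost surely and the errors vanish. So $F\in\cS$, and the moments $t,s,ts$ determine the measure as stated. Conversely, $\cS\subset K^{lc}$ by \eqref{eq:convex}.
\end{proof}

To obtain exact solutions we use the following result of M\"uller and \v Sver\'ak \cite[Theorem 1.3 and Section 6]{ms}, which was applied to three tetragonal wells in \cite{cdk}.

\begin{lemma}[M\"uller--\v Sver\'ak]\label{lem:ms}
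Let $\mathcal U_0,\mathcal U_1,\ldots$ be uniformly bounded, relatively open subsets of $\{\det F=\Delta\}$ with $\mathcal U_l\subset\mathcal U_{l+1}^{lc}$. Suppose that all cluster points of sequences $F_l\in\mathcal U_l$ lie in a compact set $K'$. Let $y_0$ be smooth on the closure of a ball, with $Dy_0\in\mathcal U_0$. Then there is a Lipschitz map $y$ on the ball with $Dy\in K'$ a.e.\ and $y=y_0$ on the boundary.
\end{lemma}

\begin{lemma}\label{lem:exact}
Let $\Pi_0$ and $\Pi$ be as in Lemma~\ref{lem:lam}. There is $\varepsilon>0$ such that each $F$ with $(t,s)\in\Pi_0$, $d\in(0,\varepsilon)^2$ and $w^2<\varepsilon|d|$ belongs to the set $\mathcal U_0$ of a sequence as in Lemma~\ref{lem:ms}, with $K'=K(\Pi,0)$.
\end{lemma}

\begin{proof}
Choose boxes $\Pi_1\Subset\Pi_2\Subset\cdots$ converging to $\Pi$, with $\Pi_0\Subset\Pi_1$. Let $\varepsilon_l$ be the constant of Lemma~\ref{lem:lam} for the box $\Pi_{l+1}$ and a compact neighbourhood of $\Pi_l$. Put $\varepsilon=\varepsilon_0$.

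Given $F$, take $d^l=(\delta_l,\delta_l)$ with $\delta_l<\varepsilon_l$ strictly decreasing to zero. Take $\delta_1$ so small that $d-d^1\in(0,\varepsilon)^2$ and $w^2<\varepsilon|d-d^1|$. Put $K_0=\{F\}$ and $K_l=K(\Pi_l,d^l)$ for $l\ge1$. By Lemma~\ref{lem:lam}, $K_l\subset\rint K_{l+1}^{lc}$ for all $l\geq0$. Let $\mathcal U_l$ be a relatively open neighbourhood of $K_l$ that is contained in $K_{l+1}^{lc}$ and lies within distance $2^{-l}$ of $K_l$.
\end{proof}

We can now realize a prescribed surface, with martensite on whichever side the normal points to.

\begin{theorem}\label{thm:exist}
Let $\Gamma_0$ be a smooth surface with unit normal $m$. Let $F=\one+f\otimes m$ be a smooth map from $\Gamma_0$ to $\cS$, with $|t|,|s|<1$ and $(f,m)$ transversal everywhere. For a relatively open set $\Gamma\Subset\Gamma_0$, put
\[
\Omega^\pm=\{z\pm\rho\,m(z):z\in\Gamma,\ 0<\rho<\rho_0\}.
\]
If $\rho_0$ is small, each of the following holds for some Lipschitz map $y$ on $\Omega^+\cup\Gamma\cup\Omega^-$ with $y(x)=x$ on $\Omega^-\cup\Gamma$.
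\begin{itemize}
\item[(i)] $y$ is smooth on $\Omega^+\cup\Gamma$, $Dy=F$ on $\Gamma$, and $Dy\in\rint K^{qc}$ in $\Omega^+$.
\item[(ii)] $Dy\in K$ a.e.\ in $\Omega^+$, so that $y$ is an exact minimizer.
\item[(iii)] $Dy\in\cS$ a.e.\ in $\Omega^+$, and for every $z\in\Gamma$
\[
\lim_{\ell\to0}\fint_{B(z,\ell)\cap\Omega^+}|Dy-F(z)|\,dx=0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) In the coordinates $x=z+\rho\,m(z)$, consider
\[
\tilde y(z,\rho)=z+\rho\,\big(m(z)+f(z)\big)+\tfrac12\rho^2h(z).
\]
On $\Gamma_0$ we have $D\tilde y=F$. The normal derivative of $D\tilde y$ there is $h\otimes m$ plus a term independent of $h$. The derivative of
\begin{equation}\label{eq:logs}
\big(\log|Fe_1|,\ \log|(\cof F)e_3|,\ \log\det F\big)
\end{equation}
in a direction $G$ is $(\widehat G_{11},\,\widehat G_{11}+\widehat G_{22},\,\operatorname{tr}\widehat G)$. By \eqref{eq:diag} and transversality, there is a unique smooth $h$ for which \eqref{eq:logs}, evaluated at $D\tilde y$, has normal derivative $(-1,-1,0)$ on $\Gamma_0$.

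Now $\det D\tilde y=\Delta+O(\rho^2)$, and we remove the error by reparametrizing the normal lines. Let $J_0$ and $J$ be the Jacobians of $x$ and $\tilde y$ with respect to $(z,\rho)$. Define a smooth function $\varrho(z,\rho)$ by
\[
\int_0^{\varrho}J(z,\rho')\,d\rho'=\Delta\int_0^\rho J_0(z,\rho')\,d\rho' .
\]
Then $\varrho=\rho+O(\rho^3)$. The map $y_0(z,\rho)=\tilde y(z,\varrho)$ has $\det Dy_0=\Delta$, and agrees with $\tilde y$ to second order on $\Gamma_0$. Uniformly for $z\in\overline\Gamma$, the coordinates of $Dy_0$ therefore satisfy
\begin{equation}\label{eq:jets}
d_i=\rho+O(\rho^2),\qquad w=O(\rho),\qquad (t,s)=(t,s)(z)+O(\rho).
\end{equation}
Since $w^2=o(|d|)$, Theorem~\ref{thm:hull}(ii) gives $Dy_0\in\rint K^{qc}$ for small $\rho>0$. Take $y=y_0$ in $\Omega^+$.

(ii) By \eqref{eq:jets}, Lemma~\ref{lem:exact} with $\Pi=[-1,1]^2$ applies to $Dy_0(x)$ for every $x\in\Omega^+$, if $\rho_0$ is small. So on every small ball about $x$ we can replace $y_0$ by a map with the same boundary values and gradient in $K$. By Vitali's theorem, countably many disjoint such balls cover almost all of $\Omega^+$. The changes are uniformly Lipschitz and vanish outside their balls, so the resulting map is Lipschitz and is unchanged on $\Omega^-\cup\Gamma$.

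(iii) We repeat this argument with boxes that have a vertex close to the prescribed volume fractions. Fix a small $\eta>0$. Cover the compact set $(t,s)(\overline\Gamma)$ by finitely many squares of half-side $\eta/4$, with centres $P_l$ in that set. Let $\Pi^l\subset[-1,1]^2$ be the smallest box containing the squares of half-side $\eta$ about $0$ and about $P_l$. Apply Lemma~\ref{lem:exact} to $\Pi^l$ and the square of half-side $\eta/2$ about $P_l$.

By \eqref{eq:jets} there is $\rho_\eta>0$ with the following property. If $x=z+\rho\,m(z)$ with $0<\rho<\rho_\eta$, then on every small ball $\mathcal B$ about $x$ we have $|Dy_0-F(z)|<\eta$, and $y_0$ can be replaced by a map $y$ with $Dy\in K(\Pi^l,0)\subset\cS$. Here $\Pi^l$ has a vertex within $2\eta$ of $(t,s)(z)$.

Write $Dy=RM(t,s)$ and $F(z)=R_0M_0$. The replacement does not change the means of the gradient and its cofactor over $\mathcal B$. So the unit vectors $Re_1$ and $Re_3$ have means $R_0e_1+O(\eta)$ and $R_0e_3+O(\eta)$. This gives $\fint_{\mathcal B}|R-R_0|^2=O(\eta)$, and hence $\fint_{\mathcal B}M=M_0+O(\sqrt\eta)$. In particular, the means of $t$ and $s$ are within $O(\sqrt\eta)$ of the coordinates of the vertex. Each of $t$ and $s$ lies on one side of the corresponding coordinate, so the same bound holds for the mean of the absolute difference. Thus
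\begin{equation}\label{eq:close}
\fint_{\mathcal B}|Dy-Dy_0|\,dx=O(\sqrt\eta).
\end{equation}

Finally let $\eta=\eta(\rho)$ tend to zero with $\rho$, slowly enough that $\rho<\rho_{\eta(\rho)}$. Apply Vitali's theorem as before, using balls of radius less than $\rho/2$. A selected ball that meets $B(z,\ell)$ has $\rho<2\ell$ and lies in $B(z,3\ell)$. Summing \eqref{eq:close} over these balls gives $\int_{B(z,\ell)\cap\Omega^+}|Dy-Dy_0|=o(\ell^3)$. Since $Dy_0$ is continuous and $Dy_0(z)=F(z)$, the proof is complete.
\end{proof}

Curved surfaces of this kind accompany every non-degenerate classical habit plane of the Type-II twins.

\begin{corollary}\label{cor:bend}
Assume \eqref{eq:R}. Suppose that a simple laminate $M(t_0,1)$, with $0<|t_0|<1$, has singular values $\lambda_1<\lambda_2=1<\lambda_3$. Then there are non-planar surfaces for which all three conclusions of Theorem~\ref{thm:exist} hold. On none of them can the map in \textup{(iii)} be chosen in $C^1(\Omega^+\cup\Gamma,\R^3)$.
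\end{corollary}

\begin{proof}
At $(t_0,1)$ we have $g=0$ and $X\neq0$. The two polynomials in $Y$ appearing in \eqref{eq:g} are coprime, so $\partial_Xg\neq0$. The curve $g=0$ therefore continues into the open square, and $H$ remains indefinite of rank two along it. By Lemma~\ref{lem:alg} it carries an arc of regular pairs $(f(\theta),m(\theta))$.

Take any curve with $z'(\theta)=\omega(\theta)m'(\theta)$, where $\omega>0$ is smooth. On a small parameter domain,
\[
(\theta,v)\mapsto z(\theta)+v\,m(\theta)\wedge m'(\theta)
\]
is a smooth connected surface with non-constant normal $m(\theta)$. Apply Theorems~\ref{thm:exist} and~\ref{thm:rigid}.
\end{proof}

\begin{example}
For CuAlNi, \cite{bk,bks} use $\alpha=1.06372$, $\beta=0.91542$ and $\gamma=1.02368$. Here $\beta\neq1$, $\alpha^{-2}+\gamma^{-2}<2$ and $\alpha^2+\gamma^2+2\beta^2\approx3.855$. By Corollary~\ref{cor:ortho}, continuously varying crossing twins meet the austenite only along planes.

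On the other hand, \eqref{eq:param} gives
\[
a^2\approx0.96385,\quad b^2\approx0.94742,\quad c^2\approx1.08811,
\]
\[
p^2\approx0.016434,\quad q^2\approx0.000906,\quad r^2\approx0.000697 .
\]
The equation $g=0$ becomes
\[
t^2\approx\frac{1.675+0.252\,s^2}{14.480-2.345\,s^2},
\]
so $|t|$ lies between $0.33$ and $0.40$ for all $|s|\le1$. Since $H_{11}<0<H_{33}$, every point of this curve is compatible, in agreement with \cite{bks}.

All these pairs are transversal. Indeed $|M^{-1}e_1|=1/a>1$ and $|M^{-1}e_2|\geq1/b>1$. Also \eqref{eq:param} implies $pr-bq=-ar$, so that
\[
|M^{-1}e_3|^2\le c^{-2}(1+2r^2/b^2)<0.93 .
\]
Hence Theorem~\ref{thm:exist} applies to \emph{every} smooth surface carrying a smooth solution of \eqref{eq:habit} with $0<\Lambda<1$, and to either side of it.
\end{example}

\section{Concluding remarks}

For the lattice parameters of CuAlNi, a curved interface cannot be both stress-free and bounded by crossing twins with a continuous macroscopic gradient. The specimens of Seiner and Landa must therefore carry elastic strain, or else depart from that description of their microstructure. Theorem~\ref{thm:exist} shows that the departure can be slight. In (i) the gradient is smooth, and its distance from $\cS$ is of the order of the distance from the interface. In (iii) it stays in $\cS$, and differs appreciably from a smooth profile only on a set whose density tends to zero at the interface. Our results do not say which of these alternatives a real crystal selects, since that depends on interfacial energy, which the model omits.

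The construction is carried out in a neighbourhood of the surface. By scaling, it gives gently curved interfaces across any bounded specimen with a free boundary, but it does not address prescribed boundary values. The exceptional families in Corollary~\ref{cor:ortho} each have codimension one. They might be reached by tuning the composition, as has been done for the cofactor conditions.

Finally, a full characterization of $K^{qc}$ for three or more wells in three dimensions is still lacking; see \cite{bg} for a recent account. Theorem~\ref{thm:hull} shows that, for four crossing variants and $|t|,|s|<1$, the elementary constraints $|Fe_1|\le a$, $|(\cof F)e_3|\le ab$ and $\det F=\Delta$ describe the hull exactly to first order along $\cS$. The best constant in the next-order constraint $w^2\le c_0(d_1+d_2)$ remains to be found.

\end{document}
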